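\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mU}{{\mathcal U}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem*{thmh}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{The Pro-$p$ Completion of a Kac-Moody Group: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20G44; Secondary 20E18, 22A05}
\keywords{Kac-Moody group, BN-pair, completion, simple group}

\begin{abstract}
We give a short proof of the theorem of Capdeboscq and Rumynin on the pro-$p$ completion of a Kac-Moody group. The BN-pair passes to the completion by density, without amalgams. Abstract simplicity comes from one lemma on successive approximation. The proof works over every finite field.
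\end{abstract}

\maketitle

This paper concerns locally compact completions of Kac-Moody groups.

The model is the passage from $\mathrm{SL}_n(\bF_q[z,z^{-1}])$ to $\mathrm{SL}_n(\bF_q((z)))$. For a general Kac-Moody group it can be made in several ways, which lead to the Caprace-R\'emy-Ronan group $G^{crr}$, the Carbone-Garland group $G^{c\lambda}$ and the Mathieu-Rousseau group $G^{ma+}$. Capdeboscq and Rumynin \cite{CRu} found a further completion. We reprove their result in the following form; the notation is recalled in Section~2.

\begin{thmh}
Let $G=G_\mD(\bF_q)$, where $q$ is a power of a prime $p$ and $\mD$ is a simply connected root datum with an irreducible $n\times n$ generalised Cartan matrix $A$. Let $(B,N)$ be its standard BN-pair, $B=U\rtimes T$. Then there is a totally disconnected locally compact group $\hG$ with these properties.
\begin{enumerate}
\item It contains $G$ as a dense subgroup.
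\item It has a BN-pair $(\hB,N)$, where $\hB=\hU\rtimes T$ and $\hU$ is the full pro-$p$ completion of $U$.
\item It admits open continuous homomorphisms onto $G^{crr}$, onto $G^{c\lambda}$, and onto the closure of $G$ in $G^{ma+}$.
\item Put $C(\hG)=\bigcap_{g\in\hG}\hU^g$ and $Z'(\hG)=Z(G)\times C(\hG)$. Unless $(A,q)$ is $(A_1,2)$, $(A_1,3)$, $(B_2,2)$ or $(G_2,2)$, the group $\hG/Z'(\hG)$ is
\begin{enumerate}
\item topologically simple,
\item abstractly simple, if $A$ is $2$-spherical or $n\geq3$.
\end{enumerate}
\end{enumerate}
\end{thmh}

The statement in \cite{CRu} does not exclude the four pairs, but they are counterexamples: the quotient is then $\mathrm{Sym}_3$, $\mathrm{Alt}_4$, $\mathrm{Sym}_6$ or $G_2(2)$. All its other cases are proved here. Part (4b) is stated in \cite{CRu} for $2$-spherical $A$, and proved there for $q\geq 4$ \cite[Th.~2.4]{CRu}.

Here is the plan. Section~1 contains two general tools. Theorem~\ref{complete} constructs the completion and its BN-pair. In \cite{CRu} this is done by checking the nine hypotheses of Tits' theorem on amalgams; we need only the one-line computation~\eqref{BN}. Lemma~\ref{approx} writes the elements of a profinite group as bounded products of commutators.

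Section~2 proves parts (1)--(4a), and also (4b) when $U$ is finitely generated. For $2$-spherical $A$ and $q\geq4$ finite generation is a theorem of Abramenko \cite{Ab}, on which \cite{CRu} relies too, so a reader who wants only that range can stop there. Finite generation can fail for $q=2$ \cite[Th.~8.7]{Bi}. Section~3 proves (4b) for all $q$ and does not use Abramenko's theorem.

Several ideas come from earlier work. Theorem~\ref{complete}(a,b) is the pro-$p$ form of the standard completion along a commensurated subgroup, see Reid \cite{Re} and Reid and Wesolek \cite{RW}. The quotient $\hG/Z'(\hG)$ is the R\'emy-Ronan group, whose simplicity is not a new result. R\'emy \cite{Rem2} proves topological simplicity, and Caprace and R\'emy \cite[Prop.~11]{CaR} extend it to the smallest fields. Carbone, Ershov and Ritter \cite{CER} deduce abstract simplicity from finite generation. Marquis \cite[Th.~A]{Ma} obtains it in indefinite type from a theorem of Caprace, Reid and Willis on contraction groups \cite{CRW}. In affine type it is usually deduced from the theory of groups over local fields. We use none of these results, but we take from Marquis the idea of contracting imaginary roots by the Weyl group. Lemma~\ref{approx} adapts Serre's argument that a finitely generated pro-$p$ group has closed derived subgroup \cite[Prop.~1.19]{DDMS}. Nikolov and Segal \cite{NS} study dense normal subgroups by arguments of this kind.

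\section{Completion and Approximation}

We write $[x,y]=x^{-1}y^{-1}xy$. In a profinite group $P$ generation is meant topologically, and $\gamma_m(P)$ is the closed lower central series.

\begin{theorem}\label{complete}
Let $U$ be a residually finite-$p$ subgroup of a group $G$, and $\mF$ the set of normal subgroups of $U$ of finite $p$-power index. Suppose that $G$ is generated by elements each of which normalises some member of $\mF$.
\begin{enumerate}
\item[(a)] $G$ is a dense subgroup of a totally disconnected locally compact group $\hG$, in which the closure of $U$ is open, meets $G$ in $U$, and is the pro-$p$ completion $\hU$.
\item[(b)] Let $\phi:G\to H$ be a homomorphism with dense image to a Hausdorff group, such that $\overline{\phi(U)}$ is an open pro-$p$ subgroup. Then $\phi$ extends to an open continuous homomorphism of $\hG$ onto $H$.
\item[(c)] Let $(B,N)$ be a BN-pair of $G$ with $U\leq B$, and $\hB$ the closure of $B$. Then $(\hB,N)$ is a BN-pair of $\hG$ with the same Weyl group.
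\end{enumerate}
\end{theorem}

\begin{proof}
{\bf (a)} Let $U'\in\mF$. A normal subgroup of $p$-power index in $U'$ contains a member of $\mF$, namely the intersection of its finitely many $U$-conjugates. If $g$ normalises $U'$ and $M\in\mF$, this applies to $g^{\pm1}(M\cap U')g^{\mp1}$. Hence every $G$-conjugate of a member of $\mF$ contains a member of $\mF$, so $\mF$ is a basis at $1$ of a Hausdorff group topology on $G$.

The completion $\hG$ is a topological group provided that inversion preserves Cauchy filters \cite[III.3.4, Th.~1]{Bou}. A right Cauchy filter contains a coset $Ug$. Inversion is uniformly continuous on this coset: if $x,y\in Ug$ and $xy^{-1}\in M\in\mF$, then $x^{-1}y\in g^{-1}Mg$. So $\hG$ is a group. As $U$ is an open subgroup of $G$, its closure is open, meets $G$ in $U$, and is the completion of $U$.

{\bf (b)} The map $\phi$ is continuous on $U$, hence on $G$. It extends to $\hG$ because the locally compact group $H$ is complete. The extension restricts to a surjection of compact open subgroups $\hU\to\overline{\phi(U)}$, so it is open. Its image is an open dense subgroup, that is, $H$.

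{\bf (c)} As $B$ is open in $G$, the subgroup $\hB$ is open, $\hB\cap G=B$ and $\hG=G\hB$. Therefore $\hB$ and $N$ generate $\hG$, $\hB\cap N=B\cap N$, and $s\hB s\not\subseteq\hB$ for each lift $s\in N$ of a simple reflection. One axiom remains. For $w\in N$ the subgroup $w\hB w^{-1}$ is open, so $\hB\subseteq B\cdot w\hB w^{-1}$ by density. Thus
\begin{equation}\label{BN}
s\hB w\subseteq sBw\hB\subseteq Bw\hB\cup Bsw\hB ,
\end{equation}
as required.
\end{proof}

\begin{lemma}\label{approx}
Let $F_1\geq F_2\geq\cdots$ be closed subgroups of a profinite group $P$, with $[P,F_m]\leq F_{m+1}$ and $\bigcap_m F_m=1$. For $1\leq j\leq r$ let $\theta_j:R_j\to P$ be a continuous homomorphism defined on a closed subgroup of $P$, and put
$$\Omega_j=\{x^{-1}\theta_j(x)\mid x\in R_j\}.$$
If every $F_m/F_{m+1}$ is generated by the images of the sets $\Omega_j\cap F_m$, then $F_1\subseteq\Omega_1\cdots\Omega_r$.
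\end{lemma}

\begin{proof}
The set $\Omega=\Omega_1\cdots\Omega_r$ is compact and contains $1$. Let $z=y^{-1}\theta_j(y)$ lie in $F_m$. Then $z$ is central modulo $F_{m+1}$, so for $x\in R_j$
$$x^{-1}\theta_j(x)\,z\equiv x^{-1}z\,\theta_j(x)=(yx)^{-1}\theta_j(yx)\pmod{F_{m+1}}.$$
Hence $\Omega F_{m+1}z\subseteq\Omega F_{m+1}$. The elements $z\in P$ satisfying this inclusion form a closed submonoid of a compact group, hence a closed subgroup. By hypothesis it contains $F_m$. Thus $\Omega F_m=\Omega F_{m+1}$ for all $m$, and $F_1\subseteq\bigcap_m\Omega F_m=\Omega$.
\end{proof}

Usually $\theta_j$ will be conjugation by an element $k$ of a normal subgroup $K$ of an ambient group. Then $\Omega_j$ consists of commutators $[x,k]$, so it lies in $K$, whether or not $K$ is closed.

\section{The Completed Kac-Moody Group}

Let $A=(a_{ij})$ and $G$ be as in the Main Theorem. We regard the root system $\Delta=\Delta^{re}\cup\Delta^{im}$ as a subset of the free lattice $Q=\bigoplus_i\bZ\alpha_i$, with height function $\hgt$. The Weyl group $W$ acts by $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$ and preserves the set $\Delta_+^{im}$ of positive imaginary roots. The matrix $A$ is {\em $2$-spherical} if $a_{ij}a_{ji}\leq3$ for all $i\neq j$.

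The group $G$ has a torus $T\cong(\bF_q^\times)^n$ and root subgroups $X_\gamma=\{x_\gamma(t)\mid t\in\bF_q\}$, $\gamma\in\Delta^{re}$. The positive root subgroups generate $U$. The torus and the standard lifts $\dot s_i$ generate $N$, and $\dot w\in N$ denotes a lift of $w\in W=N/T$. We use the following standard facts.
\begin{itemize}
\item[(K1)] The $X_\gamma$ generate $G$, and $\dot wX_\gamma\dot w^{-1}=X_{w\gamma}$. We have $U=U_i\rtimes X_{\alpha_i}$, where $U_i=U\cap\dot s_iU\dot s_i^{-1}$, and $X_{\alpha_i}$ is simply transitive on $B\dot s_iB/B$. The centre $Z(G)$ consists of the elements of $T$ that centralise every $X_{\alpha_i}$. See \cite{Rem1} or \cite[Ch.~7]{MaB}.
\item[(K2)] In each of the Hausdorff groups $G^{crr}$ and $G^{c\lambda}$ the image of $G$ is dense, and the closure of the image of $U$ is an open pro-$p$ subgroup. See \cite[\S1]{CaR} and \cite[\S2]{CER}.
\item[(K3)] The Hausdorff group $G^{ma+}$ contains $G$ and has a basis at $1$ of open pro-$p$ subgroups $\mU_1\geq\mU_2\geq\cdots$ such that $\mU_1\cap G=U$, $[\mU_1,\mU_m]\leq\mU_{m+1}$, and $X_\gamma\leq\mU_m$ if $\hgt\gamma\geq m$. See \cite[\S3, 6.3]{Rou} or \cite[Ch.~8]{MaB}.
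\item[(K4)] Let $\gamma$ be a positive root. If $A$ is indefinite, or if $A$ is affine and $\gamma$ is real, then $\hgt(s_i\gamma)>\hgt\gamma$ for some $i$. Hence $W\gamma$ contains roots of arbitrarily large height.
\end{itemize}
For (K4), note that otherwise the coordinate vector $v\geq 0$ of $\gamma$ satisfies $Av\geq0$. By \cite[Th.~4.3]{Kac} this forces $v=0$ in indefinite type. In affine type it forces $Av=0$, whereas no real root is fixed by $W$.

Let $H$ and $V$ be the closures of $G$ and $U$ in $G^{ma+}$. By (K3), $V=H\cap\mU_1$ is an open pro-$p$ subgroup of $H$.

\begin{proof}[Proof of parts (1)--(3)]
The group $U\leq V$ is residually finite-$p$. It is normalised by $B$, and $\dot s_i$ normalises $U_i$, a normal subgroup of index $q$ in $U$. So Theorem~\ref{complete} applies and gives $\hG$ with its BN-pair. The finite group $T$ normalises $\hU$ and $T\cap\hU=T\cap U=1$, whence $\hB=\hU\rtimes T$. Theorem~\ref{complete}(b) applies to $G^{crr}$, $G^{c\lambda}$ and $H$.
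\end{proof}

If $A$ is of finite type, then $\hG=G$ and $C(\hG)=1$. Part (4) is then the classical simplicity theorem for finite Chevalley groups, which has precisely our four exceptions \cite[Th.~11.1.2]{Car}. {\em From now on $A$ is not of finite type.}

\begin{lemma}\label{core}
The normal core $Y$ of $\hB$ in $\hG$ is $Z(G)\times C(\hG)$.
\end{lemma}

\begin{proof}
The subgroup $Y\cap\hU$ is the largest pro-$p$ subgroup of $Y$. So it is normal in $\hG$ and equals $C(\hG)$. The group $Z(G)\leq T$ is central in $\hG$, so it lies in $Y$. Now let $ut\in Y$, with $u\in\hU$ and $t\in T$. This element acts trivially on the finite set $\hB\dot s_i\hB/\hB\cong B\dot s_iB/B\cong X_{\alpha_i}$. The permutations induced by $u$ and $t$ have coprime orders, so both are trivial. Thus $t$ centralises every $X_{\alpha_i}$, so $t\in Z(G)$ and $u\in Y\cap\hU$.
\end{proof}

Let $\pi:\hG\to H$ be the map of part (3). Since $\hG=G\hU$ and $G\cap V=U$, its kernel lies in $\hU$, hence in $C(\hG)$.

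Fix a normal subgroup $\widetilde K$ of $\hG$, not necessarily closed, that properly contains $Z'(\hG)$. Put $K=\pi(\widetilde K)$, so that $\widetilde K=\pi^{-1}(K)$. To prove part (4) we must show that $K=H$.

\begin{theorem}\label{top}
We have $H=KV$, and $K$ is dense in $H$. Consequently, $\hG/Z'(\hG)$ is topologically simple.
\end{theorem}

\begin{proof}
In a group with an irreducible BN-pair, a normal subgroup is either contained in the Borel subgroup or supplements it \cite[IV.2.7, Lemma~2]{Bou2}. By Lemma~\ref{core}, $\widetilde K\not\leq\hB$. Thus $\hG=\widetilde K\hB$ and $H=KVT$. It follows that the open subgroup $KV$ is normal in $H$. It contains every $X_{\alpha_i}$, hence $G$. So $KV=H$.

In turn, the open subgroup $K(V\cap\mU_m)$ is normal in $KV=H$. By (K4) it contains a conjugate of every root subgroup, so it equals $H$. This holds for all $m$, so $K$ is dense. If $\widetilde K$ is closed, then so is $K$, because $\pi$ is a quotient map. In that case $K=H$.
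\end{proof}

\begin{prop}\label{fg}
If the pro-$p$ group $V$ is finitely generated, then $K=H$.
\end{prop}

\begin{proof}
The Frattini subgroup of $V$ is open and $K\cap V$ is dense in $V$. So $V$ has generators $k_1,\dots,k_r\in K$. The commutators $[y,k_j]$ with $y\in\gamma_m(V)$ generate $\gamma_{m+1}(V)$ modulo $\gamma_{m+2}(V)$. Lemma~\ref{approx}, applied to $F_m=\gamma_{m+1}(V)$ and conjugation by the $k_j$ on $V$, gives $\gamma_2(V)\leq K$. The abelian group $V/\gamma_2(V)$ is generated by images of root subgroups, so it has exponent $p$. Being finitely generated, it is finite. Thus the dense subgroup $K$ is open.
\end{proof}

\section{Simplicity over All Finite Fields}

A $2$-spherical matrix that is not of finite type has $n\geq3$. So we assume that $n\geq3$ and prove that $K=H$. In affine type Proposition~\ref{fg} suffices.

\begin{prop}\label{affine}
If $A$ is affine, then $V$ is finitely generated.
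\end{prop}

\begin{proof}
Each edge of the Dynkin diagram gives a pair $(a,b)$ of simple roots of type $A_2$, $B_2$ or $G_2$, with $a$ not longer than $b$. In type $G_2$ take also the pair $(3a+b,b)$, of type $A_2$. Call the $W$-conjugates of these pairs {\em basic}. Every simple root, and hence every real root, is either $a+b$ for a basic pair $(a,b)$, or $2a+b$ for a basic pair of type $B_2$. For a basic pair Chevalley's formula \cite[Th.~5.2.2]{Car} reads
\begin{equation}\label{chev}
[x_a(1),x_b(t)]=x_{a+b}(\pm t)\prod_{i\geq2,\ j\geq1}x_{ia+jb}(c_{ij}t^j).
\end{equation}
In type $B_2$ the last product is $x_{2a+b}(\pm t)$.

Let $\delta_0$ be the null root. The group $W$ fixes $\delta_0$ and contains the translations $\gamma\mapsto\gamma-(\gamma|\mu)\delta_0$, where $\mu$ runs over a lattice of full rank in the Euclidean space $\mathbb{R}Q/\mathbb{R}\delta_0$ \cite[\S6.5]{Kac}. The roots of a basic pair are independent modulo $\delta_0$, and the basic pairs form finitely many orbits. Hence there is a positive multiple $\delta$ of $\delta_0$ such that $(a+k\delta,b+l\delta)$ is conjugate to $(a,b)$ for all basic pairs and all $k,l\in\bZ$. Put $d=\hgt\delta$.

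Let $\chi:V\to\bZ/p$ be a non-trivial continuous homomorphism. By (K3) there is a greatest height $h$ of a root $\gamma$ with $\chi(X_\gamma)\neq0$. We claim that $h\leq3d$. Suppose that $h>3d$.

First let $\gamma=a+b$ for a basic pair, with $\hgt\gamma\geq h-d$. Passing to $(a+k\delta,b-k\delta)$, we arrange that $0<\hgt b\leq d$. Then $\hgt a\geq h-2d>d$, so the roots in the product in \eqref{chev} have height at least $\hgt\gamma+\hgt a>h$. Applying $\chi$ to \eqref{chev} gives $\chi(X_\gamma)=0$.

Next let $\gamma=2a+b$ for a basic pair of type $B_2$, with $\hgt\gamma=h$. Passing to $(a+k\delta,b-2k\delta)$, we arrange that $0<\hgt a\leq d$. Then $b$ is positive, and $\chi(X_{a+b})=0$ by the first case. Again \eqref{chev} gives $\chi(X_\gamma)=0$.

This contradicts the choice of $h$ and proves the claim. So there are only finitely many $\chi$, that is, the Frattini quotient of $V$ is finite.
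\end{proof}

{\em For the rest of the paper $A$ is indefinite.} We need to move finitely many imaginary roots off a plane. The next lemma is a linear counterpart of the theorem on disjoint triples of roots in \cite[Th.~14]{CaR}.

\begin{lemma}\label{plane}
Let $\alpha,\beta$ be real roots and $\Pi=\bQ\alpha+\bQ\beta$. For every finite set $\Sigma\subseteq\Delta_+^{im}$ there is $w\in W$ with $w\Sigma\cap\Pi=\emptyset$.
\end{lemma}

\begin{proof}
Let $W_0$ be the identity component of $W\leq\mathrm{GL}(\bQ Q)$ in the Zariski topology. It is a normal subgroup of finite index and an irreducible topological space. If the lemma fails, the closed sets $\{w\mid w\sigma\in\Pi\}$, $\sigma\in\Sigma$, cover $W_0$. Hence $W_0\sigma\subseteq\Pi$ for some $\sigma\in\Sigma$. This orbit is infinite by (K4). Since $W_0$ preserves $Q$, it acts by $\pm1$ on every invariant subquotient of $\bQ Q$ of dimension one. So the orbit does not lie on a line: it spans $\Pi$, which is therefore a $W_0$-invariant plane.

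As $A$ is irreducible, $W\alpha$ spans $\bQ Q$. As $n\geq3$, it follows that $s_i\Pi\neq\Pi$ for some $i$. The reflection $s_i$ fixes a non-zero vector of $\Pi$, so $L=\Pi\cap s_i\Pi$ is a line, and it is $W_0$-invariant. A subgroup of finite index in $W_0$ acts trivially on $L$ and on $\Pi/L$. Some element $w$ of this subgroup moves $\sigma$, say $w\sigma=\sigma+\lambda$ with $0\neq\lambda\in L$. Then $w^k\sigma=\sigma+k\lambda$ is a positive root for every $k\in\bZ$, which is impossible.
\end{proof}

We need a little more about $G^{ma+}$. Call $\Psi\subseteq\Delta_+$ {\em closed} if it contains every root that is a sum of elements of $\Psi$, repetitions allowed. For instance, $\Delta_+^{im}$ is closed, since its sums remain positive under $W$. A closed set $\Psi$ defines a closed subgroup $\mU_\Psi\leq\mU_1$ containing $X_\gamma$ for all real $\gamma\in\Psi$. The roots of height at least $m$ define $\mU_m$. The following holds for closed sets $\Psi,\Psi'$.
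\begin{itemize}
\item[(K5)] We have $\mU_\Psi\cap\mU_{\Psi'}=\mU_{\Psi\cap\Psi'}$. Every element of $\mU_\Psi$ has the form $yv$, where $y$ is a convergent product of elements of the $X_\gamma$, $\gamma\in\Psi\cap\Delta^{re}$, and $v\in\mU_{\Psi\cap\Delta^{im}}$. Both statements come from the unique factorisation along the roots, in any given order \cite[Prop.~3.2]{Rou}.
\item[(K6)] Suppose that $\Psi$ contains every root that is a sum of elements of $\Psi\cup\Psi'$ with at least one term in $\Psi$. Then $\mU_{\Psi'}$ normalises $\mU_\Psi$ \cite[Lemme~3.3]{Rou}.
\item[(K7)] If $w\Psi\subseteq\Delta_+$, then $\dot w\mU_\Psi\dot w^{-1}=\mU_{w\Psi}$ \cite[Th.~C(1)]{Ma}.
\end{itemize}

By (K7), $N$ normalises the subgroup $V^{im}=H\cap\mU_{\Delta_+^{im}}$ of $V$. Call $v\in V^{im}$ {\em null} if every $\mU_m$ contains an $N$-conjugate of $v$. If $v$ is null and $y\in V^{im}$, then $[v,y]$ is null, because all $N$-conjugates of $y$ normalise $\mU_m$. Let $D$ be the closed subgroup generated by the null elements. It is normalised by $N$. It will stand in for the imaginary root subgroups of $G^{ma+}$, which need not lie in $H$.

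\begin{lemma}\label{central}
Let $F_m$ be the closed subgroup generated by $D\cap\mU_m$ and the $X_\gamma$ with $\hgt\gamma\geq m$. Then $F_1=V$, $\bigcap_mF_m=1$ and $[V,F_m]\leq F_{m+1}$.
\end{lemma}

\begin{proof}
The first two statements hold because $U\leq F_1$ and $F_m\leq V\cap\mU_m$. For the third it suffices to show that $[x,z]\in F_{m+1}$ when $x\in X_\alpha$, $\alpha\in\Delta_+^{re}$, and $z$ is one of the given generators of $F_m$. Indeed, this shows first that every $F_m$ is normal in $V$, and then that $F_m/F_{m+1}$ is central.

If $z\in X_\beta$, let $\Psi=\Delta_+\cap(\bQ\alpha+\bQ\beta)$. If $z\in D$, let $\Psi$ be the set of roots $k\alpha+\sigma$, where $k\geq1$ and $\sigma$ is a possibly empty sum of positive imaginary roots. In both cases $\Psi$ is closed and $[x,z]\in\mU_\Psi\cap\mU_{m+1}$; in the second case we use (K6) with $\Psi'=\Delta_+^{im}$. Put $\Theta=\Psi\cap\Delta^{im}$. By (K5),
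$$[x,z]=yv\qquad\mbox{with}\quad y\in F_{m+1},\quad v\in\mU_\Theta\cap\mU_{m+1}.$$
Both $[x,z]$ and $y$ lie in $V$, so $v\in V^{im}$.

For every $h\geq1$ there is $w\in W$ such that all roots of $w\Theta$ have height at least $h$. In the first case, apply Lemma~\ref{plane} to the positive imaginary roots of height less than $h$, and invert the resulting element. In the second case, use (K4) to choose $w$ with $\hgt(w\alpha)\geq h$. By (K7), $\dot wv\dot w^{-1}\in\mU_h$. So $v$ is null, and $v\in D\cap\mU_{m+1}\leq F_{m+1}$.
\end{proof}

\begin{theorem}\label{indef}
If $A$ is indefinite and $n\geq3$, then $K=H$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{approx} twice.

First we show that $H=KD$. Since $H=KV$, we can pick $k_i=\dot s_iv_i\in K$ with $v_i\in V$. Let $\theta_i(x)=k_i^{-1}xk_i$ on $R_i=V\cap k_iVk_i^{-1}$, and let $\theta_{n+1}$ be the trivial homomorphism on $D$. Then $\Omega_1,\dots,\Omega_n\subseteq K$ and $\Omega_{n+1}=D$. Take the series $F_m$ of Lemma~\ref{central}. Given $x\in X_\gamma$ with $\hgt\gamma=m$, choose $i$ by (K4) so that $\hgt(s_i\gamma)>m$. Then
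$$k_i^{-1}xk_i\in v_i^{-1}X_{s_i\gamma}v_i\subseteq F_{m+1}.$$
So $x\in R_i$, and $x^{-1}$ is congruent modulo $F_{m+1}$ to $x^{-1}\theta_i(x)\in\Omega_i\cap F_m$. The other generators of $F_m/F_{m+1}$ come from $\Omega_{n+1}\cap F_m$. Lemma~\ref{approx} gives $V\subseteq KD$, whence $H=KD$.

It remains to show that $D\leq K$. Let $g_1,\dots,g_r$ generate $N$. Since $H=KD$, we can pick $l_j\in K\cap g_jD$. These elements normalise $D$, and $l_j$ acts as $g_j$ on the abelian group $E=\gamma_m(D)/\gamma_{m+1}(D)$. The images of the endomorphisms $e\mapsto[e,l_j]$ of $E$ generate a closed subgroup $E_0$, and every $e\in E$ is congruent modulo $E_0$ to all its $N$-conjugates. Hence the null elements of $\gamma_m(D)$ map into $E_0$. But $E$ is generated by the images of the left-normed commutators $[v,y_2,\dots,y_m]$ with $v$ null and $y_2,\dots,y_m\in D$, and these are null. So $E_0=E$ for every $m$. Lemma~\ref{approx}, applied to the series $\gamma_m(D)$ and conjugation by the $l_j$ on $D$, gives $D\leq K$.
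\end{proof}

Propositions~\ref{fg} and~\ref{affine} and Theorem~\ref{indef} prove part (4b). This completes the proof of the Main Theorem.

\end{document}
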